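\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title[Uniform estimates on the Heisenberg group]{Uniform estimates for multiparameter singular integrals on the Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vitturi and Wright determined when the double Hilbert transforms along polynomial graphs in the Heisenberg group are bounded on $L^2$ uniformly in the coefficients. For a general product kernel they reduced the same question to a euclidean one. We give a short proof of both statements which, beyond Plancherel's theorem, uses only Hilbert's inequality and van der Corput's lemma for polynomial phases. We compare the operator directly with a euclidean multiplier, by freezing the Heisenberg twist on short intervals and using a Hilbert--Schmidt bound for what is left.
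\end{abstract}

\maketitle

\section{Introduction}

A singular Radon transform
\[
f \ \mapsto \ \int f(\gamma(x,t))\,K(t)\,dt
\]
integrates a function against a singular kernel over a moving family of submanifolds. When $K$ is a one-parameter Calder\'on--Zygmund kernel, curvature of $\gamma$ is enough for local $L^2$ bounds \cite{CNSW}. For multiparameter kernels it is not, because the submanifold can destroy the cancellation of the kernel.

The basic example is the kernel $\cK(s,t)=1/(st)$ on the graph of a polynomial $P(s,t)$. For a finite set $\Delta\subset\mathbb N_0^2$, let $\cV_\Delta$ be the real span of the monomials $s^pt^q$ with $(p,q)\in\Delta$. By a \emph{rectangle} we mean a set
\[
\cR=\{(s,t):\ a_1\le|s|\le b_1,\ a_2\le |t|\le b_2\},\qquad 0<a_i,b_i<\infty .
\]
For euclidean translations the question of uniform bounds has the following answer; see also \cite{NW} and \cite{Fef}.

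\begin{theorem*}[Ricci--Stein \cite{RS2}]
The operators
\[
f\ \mapsto\ \iint_{\cR}f(x-s,y-t,z-P(s,t))\,\frac{ds\,dt}{st}
\]
are bounded on $L^2(\R^3)$, uniformly in $P\in\cV_\Delta$ and $\cR$, exactly when $\Delta$ contains no pair of odd integers.
\end{theorem*}

Now let $\HH^1$ be $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\big).
\]
For a product kernel $K$ (see Section \ref{earlier}) we consider the following operators, on $L^2(\HH^1)$ and $L^2(\R^2)$ respectively:
\begin{align*}
H^{\cR}_{P,K}f(x,y,z)&=\iint_{\cR}f\big((x,y,z)\cdot(s,t,P(s,t))^{-1}\big)\,K(s,t)\,ds\,dt,\\
R^{\cR}_{P,K}\,g(x,y)&=\iint_{\cR}g(x-t,\,y-P(s,t))\,K(s,t)\,ds\,dt .
\end{align*}
The theory of Stein and Street \cite{St,SS} bounds $H^{\cR}_{P,K}$ for every fixed $P$, uniformly over rectangles near the origin, with no parity condition. Vitturi and Wright \cite{VW} found that the parity condition returns once the bound is required to be independent of the coefficients. Our purpose is to give a short proof of their theorem.

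\begin{theorem}[Vitturi--Wright]\label{main}
Let $\Delta\subset\mathbb N_0^2$ be finite and let $K$ be a product kernel. All suprema below are over $P\in\cV_\Delta$ and rectangles $\cR$.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending only on $\Delta$ and on the constant $A$ in \eqref{size} and \eqref{cancel}, such that
\[
\sup\|R^{\cR}_{P,K}\|\ \le\ \sup\|H^{\cR}_{P,K}\|\ \le\ C\big(1+\sup\|R^{\cR}_{P,K}\|\big).
\]
In particular, one family is uniformly bounded if and only if the other is.
\item[(b)] For $\cK=1/(st)$, we have $\sup\|H^{\cR}_{P,\cK}\|<\infty$ if and only if $\Delta$ contains no pair of odd integers.
\end{enumerate}
\end{theorem}

This is Theorem 1.2 in the arXiv version of \cite{VW}. There the truncations of $R_{P,K}$ are sums of dyadic pieces of $K$, selected in the course of the proof. Here they are the rectangles themselves, and the dyadic version follows in Remark \ref{dyadic}. We do not assume the Ricci--Stein theorem; what is needed from it is proved in Section \ref{conclusion}. We do not treat the results of \cite{VW} on real-analytic surfaces.

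\medskip
{\bf Notation.} All polynomials are real and have degree at most a fixed integer $d\ge2$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $d$ and $A$. The symbol $\|\cdot\|$ denotes the $L^2$ operator norm, and $\one_E$ denotes both the indicator of $E$ and multiplication by it. We put
\[
M_{\cR}(\Phi)=\iint_{\cR}e^{i\Phi(s,t)}K(s,t)\,ds\,dt ,
\]
so that, by Plancherel's theorem,
\begin{equation}\label{Rnorm}
\|R^{\cR}_{P,K}\|=\sup_{\eta,\lambda\in\R}|M_{\cR}(\eta t+\lambda P)| .
\end{equation}

\section{The work of Vitturi and Wright and a further result}\label{earlier}

As in \cite{VW}, product kernels are those of Nagel, Ricci and Stein \cite{NRS}. Such a kernel is a distribution $K$ on $\R^2$ which is smooth off the axes and satisfies $|\partial_s^m\partial_t^nK|\le C_{m,n}|s|^{-1-m}|t|^{-1-n}$ there. It also has the following cancellation. If $\rho>0$ and $\phi$ is smooth and supported in $[-1,1]$ with $\|\phi\|_{C^1}\le1$, then $\int K(s,t)\phi(t/\rho)\,dt$ is a Calder\'on--Zygmund kernel in $s$, with bounds independent of $\phi$ and $\rho$; the same holds with $s$ and $t$ exchanged.

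We use only two consequences. There is a constant $A$ such that, off the axes,
\begin{equation}\label{size}
|K|+|s\,\partial_sK|+|t\,\partial_tK|\le \frac{A}{|st|},
\end{equation}
and, for $0<a<b$ and $\ell=0,1$,
\begin{equation}\label{cancel}
\Big|\int_{a\le|t|\le b}\partial_s^\ell K\,dt\Big|\le \frac{A}{|s|^{1+\ell}},\qquad
\Big|\int_{a\le|s|\le b}\partial_t^\ell K\,ds\Big|\le \frac{A}{|t|^{1+\ell}} .
\end{equation}
To obtain \eqref{cancel}, take $\phi$ equal to a constant $c>0$ on $[-\frac12,\frac12]$. Then $\phi(t/b)-\phi(t/a)$ agrees with $c\one_{a\le|t|\le b}$ except where $a/2\le|t|\le a$ or $b/2\le|t|\le b$, and on these sets \eqref{size} suffices.

Both conditions are preserved, with the same $A$, when $K$ is replaced by $|\rho_1\rho_2|K(\rho_1s,\rho_2t)$ with $\rho_1\rho_2\neq0$. We may therefore dilate $s$ and $t$ freely.

The proof in \cite{VW} passes to operators on the line, discards the linear terms of $P$, and localises by means of the Hilbert integral. We keep these first reductions, in Section \ref{reductions}, and replace everything after them. At that point Vitturi and Wright expand $P$ in powers of $s$ and apply a decomposition from \cite{CRW} to each coefficient. They then set aside a set of exceptional scales and remove terms from the phase one at a time. Their argument ends with a variable-kernel version of the theorem on oscillatory singular integrals in \cite{RS1}, and with the multiparameter theory of \cite{RS2}.

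More recently, Jeon, Kim and Oh \cite{JKO} characterised the individual polynomials for which the global double Hilbert transform on $\HH^1$ is bounded on $L^p$. With the help of a maximal theorem they also extended part (b) to $1<p<\infty$.

Our argument leaves the phase intact. It gives the following estimate for each individual polynomial, which is sharp by Remark \ref{sharp}.

\begin{theorem}\label{individual}
Let $K$ satisfy \eqref{size} and \eqref{cancel}, let $P$ be a polynomial, and let $P^\circ$ be $P$ with the monomial $s$ deleted. Put $\cR(\lambda,r)=\cR\cap\{|\lambda s|\le 1/r,\ |t|\le r\}$. Then
\[
\|H^{\cR}_{P,K}\|\ \lesssim\ 1+\sup_{\lambda\ne0,\ \eta\in\R,\ r>0}\big|M_{\cR(\lambda,r)}(\eta t+\lambda P^\circ)\big| .
\]
\end{theorem}

The rectangle $\cR(\lambda,r)$ has area at most $4/|\lambda|$. Hence, by \eqref{size},
\begin{equation}\label{area}
|\Psi|\le C|\lambda st|\ \text{ on }\cR(\lambda,r)\quad\Longrightarrow\quad
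|M_{\cR(\lambda,r)}(\Phi+\Psi)-M_{\cR(\lambda,r)}(\Phi)|\le 4AC .
\end{equation}
This explains why parity plays no part for a fixed $P$ near the origin. On $[-1,1]^2$ the mixed terms of $P$ are at most $C_P|st|$, so they can be deleted from the phase. For $K=\cK$, what remains is a product of two bounded one-dimensional integrals.

\section{Initial reductions for the proof of Theorem \ref{individual}}\label{reductions}

\subsection{Operators on the line}
Write $f(x,y,z)=F(x,y,z-xy/2)$. This change of variables preserves the $L^2$ norm and turns $H^{\cR}_{P,K}$ into
\[
F\ \mapsto\ \iint_{\cR}F\big(x-s,\ y-t,\ z+ys-\tfrac12st-P(s,t)\big)K(s,t)\,ds\,dt .
\]
The Fourier transform in $(x,z)$ decomposes this operator into the operators
\begin{equation}\label{fibre}
S_{\xi,\lambda}\,g(y)=\iint_{\cR}e^{i\xi s+i\lambda(P(s,t)+st/2-ys)}K(s,t)\,g(y-t)\,ds\,dt
\end{equation}
on $L^2(\R)$, so $\|H^{\cR}_{P,K}\|$ is the essential supremum of their norms. Since $K$ is integrable on $\cR$, the map $(\xi,\lambda)\mapsto S_{\xi,\lambda}$ is strongly continuous, and $\|S_{\xi,\lambda}\|$ is lower semicontinuous. Therefore
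\begin{equation}\label{Hnorm}
\|H^{\cR}_{P,K}\|=\sup_{\xi,\lambda}\|S_{\xi,\lambda}\|=\sup_{\xi,\ \lambda\neq0}\|S_{\xi,\lambda}\| .
\end{equation}

Let $\lambda\ne0$. A translation in $y$ removes the term $\xi s$ and replaces $P$ by $P^\circ$. The substitution $s\to-s/\lambda$, which dilates $K$ and $\cR$, then turns the phase into $ys+Q(s,t)$, where $Q(s,t)=\lambda P^\circ(-s/\lambda,t)-st/2$. It is thus enough to prove the following.

\begin{proposition}\label{model}
Let $Q$ be a polynomial with $\partial_sQ(0,0)=0$, and put $\kappa=e^{iQ}K\one_{\cR}$. Define
\begin{align*}
Tg(y)&=\iint e^{iys}\kappa(s,t)\,g(y-t)\,ds\,dt,\\
\mu(r)&=\sup_{\eta\in\R}\Big|\iint_{|s|\le1/r,\ |t|\le r}e^{i\eta t}\kappa(s,t)\,ds\,dt\Big| .
\end{align*}
Then $\|T\|\lesssim1+\sup_{r>0}\mu(r)$.
\end{proposition}

Indeed, in the original variables $\mu(r)=\sup_\eta|M_{\cR(\lambda,r)}(\eta t+\lambda P^\circ+\lambda st/2)|$, and by \eqref{area} the term $\lambda st/2$ can be dropped at a cost of $O(1)$.

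\subsection{Reduction to a single shell}\label{shell}
We need two simple tools. The first is the bound of Stein and Wainger \cite{SW1}, in the following form: for every polynomial $\Phi$ in one variable and all $0<a<b$,
\begin{equation}\label{SW}
\Big|\int_{a\le|t|\le b}e^{i\Phi(t)}K(s,t)\,dt\Big|\lesssim\frac1{|s|},\qquad
\Big|\int_{a\le|s|\le b}e^{i\Phi(s)}K(s,t)\,ds\Big|\lesssim\frac1{|t|}.
\end{equation}
Its short proof is given in Section \ref{oscillatory}.

The second is localisation. Let $E$ be a disjoint union of sets $E_n$, and let $B$ be a linear operator. Suppose that the values of $Bg$ on $E_n$ depend only on the values of $g$ on a set $E_n^*$, and that the $E_n^*$ have bounded overlap. Since $\|\one_EBg\|_2^2=\sum_n\|\one_{E_n}B(\one_{E_n^*}g)\|_2^2$, we have
\begin{equation}\label{local}
\|\one_EB\|\lesssim\sup_n\|\one_{E_n}B\| .
\end{equation}

Let $U_r=\{2r\le|y|<4r\}$, and let $T_r$ be $T$ with the integration restricted to $|t|\le r$. If $y\in U_r$ and $|t|>r$, then $|y|+|y-t|\le9|t|$. The second bound in \eqref{SW} therefore gives
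\begin{equation}\label{hilbert}
|(T-T_r)g(y)|\ \lesssim\ \int_{|t|>r}\frac{|g(y-t)|}{|t|}\,dt\ \lesssim\ \int_\R\frac{|g(v)|}{|y|+|v|}\,dv,\qquad y\in U_r .
\end{equation}
The last expression does not involve $r$. It defines a bounded operator on $L^2(\R)$, by Hilbert's inequality \cite[Theorem 316]{HLP}: the kernel $1/(y+v)$ has norm $\pi$ on $L^2(0,\infty)$.

As $r$ runs over the powers of $2$, the shells $U_r$ partition $\R\setminus\{0\}$. On $U_r$, the function $T_rg$ depends only on the values of $g$ on $\{r\le|v|\le5r\}$. Applying \eqref{local} to $\sum_r\one_{U_r}T_r$, we obtain
\[
\|T\|\lesssim1+\sup_{r>0}\|\one_{U_r}T_r\| .
\]
It remains to show that $\|\one_{U_r}T_r\|\le\mu(r)+O(1)$. The dilation $(s,t,y)\to(s/r,rt,ry)$ preserves the product $ys$ and all our hypotheses, so we may take $r=1$. Put $U=U_1$ and
\[
Lg(y)=\iint_{|s|\le1,\ |t|\le1}\kappa(s,t)\,g(y-t)\,ds\,dt .
\]
This is an ordinary convolution operator, of norm $\mu(1)$. Proposition \ref{model} is thus reduced to the estimate
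\begin{equation}\label{key}
\|\one_U(T_1-L)\|\lesssim1 .
\end{equation}

\section{Bounds for oscillatory integrals}\label{oscillatory}

We use the following standard estimate \cite[Proposition 2.1]{SW2}, in dimensions $n=1$ and $n=2$.

\medskip
{\bf van der Corput's Lemma.} {\it Let $\Phi(x)=\sum_{|\alpha|\le d}c_\alpha x^\alpha$ be a real polynomial on $\R^n$. Let $\varphi$ be a $C^1$ function on the closed unit ball, and let $\Omega$ be a convex subset of that ball. Then
\[
\Big|\int_\Omega e^{i\Phi}\varphi\,dx\Big|\le C_{d,n}\Big(\sum_{\alpha\ne0}|c_\alpha|\Big)^{-1/d}\|\varphi\|_{C^1}.
\]}

By dilation, the unit ball may be replaced by any fixed ball about the origin. Write $\Phi=\sum c_{pq}s^pt^q$, and suppose that $\cR$ lies in the dyadic rectangle
\[
\cR_{j,k}=\{2^j\le|s|\le2^{j+1},\ 2^k\le|t|\le2^{k+1}\}.
\]
Rescale to $\cR_{0,0}$, multiply $K$ by a fixed smooth cutoff which equals $1$ there and is supported away from the axes, and apply the lemma in each quadrant. By \eqref{size} this gives, for $\ell=0,1$,
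\begin{equation}\label{vdc}
\Big|\iint_{\cR}e^{i\Phi}\,(2^{-j}s)^\ell K\,ds\,dt\Big|\lesssim\Big(\sum_{(p,q)\ne(0,0)}|c_{pq}|\,2^{jp+kq}\Big)^{-1/d}.
\end{equation}

\subsection{Proof of the Stein--Wainger bound \eqref{SW}}
By symmetry it suffices to prove the first inequality. If $\Phi(t)=\sum c_qt^q$ is constant, it follows from \eqref{cancel}. Otherwise dilate $t$ so that $\sum_{q\ge1}|c_q|=1$. For $|t|\le1$ we have $|\Phi(t)-\Phi(0)|\le|t|$, so this range contributes $O(1/|s|)$ by \eqref{size} and \eqref{cancel}. For $k\geq0$ we have $\sum_{q\ge1}|c_q|2^{kq}\ge2^k$. By van der Corput's lemma, the range $2^k\le|t|\le2^{k+1}$ therefore contributes $O(2^{-k/d}/|s|)$. These bounds sum in $k$. \qed

\subsection{Decay on a strip}
Suppose that $s$ is confined to one dyadic scale and that the phase has a large linear term in $s$. The same argument then gives decay, however many scales of $t$ are present.

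\begin{lemma}\label{strip}
Let $j\ge0$, let $\cR\subset\{2^j\le|s|\le2^{j+1}\}$ be a rectangle, and let $\Phi(s,t)$ be a polynomial with $|\partial_s\Phi(0,0)|\ge1$. Then, for $\ell=0,1$,
\[
\Big|\iint_{\cR}e^{i\Phi}\,(2^{-j}s)^\ell K\,ds\,dt\Big|\lesssim(j+1)2^{-j/d}.
\]
\end{lemma}

\begin{proof}
Dilate $s$ so that $\cR\subset\{1\le|s|\le2\}$. The amplitude becomes $s^\ell K$, and $\Phi=\sum c_{pq}s^pt^q$ now has $|c_{10}|\ge2^j$. By continuity in the coefficients we may assume that $\Phi$ depends on $t$. Dilate $t$ so that $\sum_p\sum_{q\ge1}|c_{pq}|=1$; this does not change $c_{10}$.

Where $|t|\le2^{-j}$ we have $|\Phi(s,t)-\Phi(s,0)|\lesssim|t|$. Up to an error $O(2^{-j})$, this part of the integral is therefore
\[
\int_{a_1\le|s|\le b_1}e^{i\Phi(s,0)}s^\ell w(s)\,ds,\qquad w(s)=\int_{a_2\le|t|\le\min(b_2,2^{-j})}K(s,t)\,dt .
\]
By \eqref{cancel}, $|w|+|w'|\lesssim1$ for $|s|\ge1/2$. So van der Corput's lemma bounds this part by $O(2^{-j/d})$.

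Now consider $2^k\le|t|\le2^{k+1}$ with $k\ge-j$. The sum $\sum_{(p,q)\ne(0,0)}|c_{pq}|2^{kq}$ is at least $|c_{10}|\ge2^j$, and it is at least $2^k$ when $k\ge0$. By \eqref{vdc}, these parts contribute in total at most a constant times
\[
\sum_{k\ge-j}2^{-\max(j,k)/d}\lesssim(j+1)2^{-j/d}. \qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{individual} -- the main step}

We prove \eqref{key}. For $j\geq0$ let $\Sigma_j=\{2^j\le|s|\le2^{j+1}\}$ and $\tau_j=2^{-j+j/(2d)}$, so that $\tau_j\le1$. We decompose
\[
T_1-L=B+\sum_{j\ge0}(B_j'+B_j''),
\]
where
\[
Bg(y)=\iint_{|s|\le1,\ |t|\le1}(e^{iys}-1)\,\kappa(s,t)\,g(y-t)\,ds\,dt .
\]
Here $B_j'$ is the part of $T$ with $s\in\Sigma_j$ and $\tau_j<|t|\le1$, and $B_j''$ is the part with $s\in\Sigma_j$ and $|t|\le\tau_j$.

\subsection{Small $s$}
For fixed $s$, convolution with $\kappa(s,\cdot)\one_{[-1,1]}$ has norm $O(1/|s|)$, by Plancherel's theorem and \eqref{SW}. For $y\in U$ we have $|e^{iys}-1|\le4|s|$. Minkowski's inequality in $s$ now gives $\|\one_UB\|\lesssim1$.

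\subsection{Large $s$ and large $t$}
The operator norm is at most the Hilbert--Schmidt norm, which Plancherel's theorem in $y$ computes without regard to $Q$:
\begin{align*}
\|B_j'\|^2&\le\int_{|t|>\tau_j}\int_\R\Big|\int_{\Sigma_j}e^{iys}\kappa(s,t)\,ds\Big|^2dy\,dt\\
&=2\pi\int_{|t|>\tau_j}\int_{\Sigma_j}|\kappa(s,t)|^2\,ds\,dt\ \lesssim\ \frac1{2^j\tau_j}.
\end{align*}
Thus $\|B_j'\|\lesssim2^{-j/(4d)}$.

\subsection{Large $s$ and small $t$}
Here we freeze $y$ in the factor $e^{iys}$. The idea is that of Cowling's observation \cite{Cow} that a compactly supported kernel is bounded under twisted convolution exactly when it is bounded under ordinary convolution. We make it quantitative with the usual device of integrating a derivative in the parameter.

For $u\in U$ define the convolution operator
\[
D_ug(y)=\int_{|t|\le\tau_j}\int_{\Sigma_j}e^{ius}\kappa(s,t)\,g(y-t)\,ds\,dt ,
\]
so that $B_j''g(y)=D_yg(y)$ for $y\in U$. The multiplier of $\partial_u^\ell D_u$ at the frequency $\eta$ is the integral of $(is)^\ell e^{i\Phi}K$ over a rectangle in the strip $s\in\Sigma_j$, with $\Phi=us+\eta t+Q$. Since $\partial_sQ(0,0)=0$, we have $|\partial_s\Phi(0,0)|=|u|\ge2$. Lemma \ref{strip} yields
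\begin{equation}\label{frozen}
\|D_u\|+2^{-j}\|\partial_uD_u\|\lesssim(j+1)2^{-j/d},\qquad u\in U .
\end{equation}

Partition $U$ into intervals $J$ of a common length between $\tau_j$ and $2\tau_j$, and pick a point $u_J$ in each. For $y\in J$,
\[
|B_j''g(y)|\le|D_{u_J}g(y)|+\int_J|\partial_uD_ug(y)|\,du .
\]
By Minkowski's inequality and \eqref{frozen},
\[
\|\one_JB_j''\|\lesssim(j+1)2^{-j/d}(1+2^j\tau_j)\lesssim(j+1)2^{-j/(2d)} .
\]
On $J$, the function $B_j''g$ depends only on the values of $g$ on the concentric triple of $J$. By \eqref{local}, the same bound therefore holds for $\|\one_UB_j''\|$.

The bounds for $B_j'$ and $\one_UB_j''$ are summable in $j$. This proves \eqref{key}, and with it Proposition \ref{model} and Theorem \ref{individual}. \qed

\section{Completing the proof of Theorem \ref{main}}\label{conclusion}

Choose $d\geq2$ so that $p+q\le d$ for all $(p,q)\in\Delta$.

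\subsection{Part (a)}
If $P\in\cV_\Delta$ then $P^\circ\in\cV_\Delta$, and each $\cR(\lambda,r)$ is a rectangle. So the second inequality follows from Theorem \ref{individual} and \eqref{Rnorm}.

The first inequality comes from the familiar contraction of $\HH^1$ to $\R^3$. Fix $P$, $\cR$ and $\lambda$, and consider \eqref{fibre} for the polynomial $NP\in\cV_\Delta$ at the point $(0,\lambda/N)$. Its phase is $\lambda P+(\lambda/N)(st/2-ys)$. As $N\to\infty$, dominated convergence shows that this operator tends strongly to the convolution operator with multiplier $M_{\cR}(\eta t+\lambda P)$. By \eqref{Rnorm} and \eqref{Hnorm},
\[
\|R^{\cR}_{P,K}\|\le\sup_{N\geq1}\|H^{\cR}_{NP,K}\| .
\]

\subsection{Part (b)}
Let $K=\cK$. By part (a) and \eqref{Rnorm}, we must decide when the integrals $M_{\cR}(\eta t+\lambda P)$ are uniformly bounded. The arguments below are the standard euclidean ones (compare \cite{NW,RS2,CWW} for sufficiency and \cite{Fef} for necessity), which we include for completeness.

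Suppose that $\Delta$ contains no pair of odd integers. Then
\[
\Phi=\eta t+\lambda P=\sum c_{pq}s^pt^q=\Phi_0+\Phi_1+\Phi_2,
\]
where $\Phi_0$ is even in both variables, $\Phi_1$ is odd in $s$ and even in $t$, and $\Phi_2$ is even in $s$ and odd in $t$. For $I=(j,k)\in\Z^2$ put $m_I=M_{\cR\cap\cR_{j,k}}(\Phi)$. Adding the four quadrants gives
\begin{equation}\label{fold}
m_I=-4\iint_{\cR\cap\cR_{j,k},\ s,t>0}e^{i\Phi_0}\,\sin\Phi_1\,\sin\Phi_2\,\frac{ds\,dt}{st}.
\end{equation}
We may assume that neither $\Phi_1$ nor $\Phi_2$ vanishes identically. Let $X$ be the largest value of $|c_\alpha|2^{\alpha\cdot I}$ over the exponents $\alpha$ of $\Phi_1$. Let $Y$ be the largest value of $|c_\beta|2^{\beta\cdot I}$ over the exponents $\beta$ of $\Phi_2$.

Then $|m_I|\lesssim X$ by \eqref{fold}, and $|m_I|\lesssim X^{-1/d}$ by \eqref{vdc}. The same holds with $Y$ in place of $X$. Hence $|m_I|\lesssim h(X)h(Y)$, where $h(x)=\min(x,x^{-1/d})^{1/2}$, and so
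\[
|M_{\cR}(\Phi)|\lesssim\sum_{\alpha,\beta}\ \sum_{I\in\Z^2}h\big(|c_\alpha|2^{\alpha\cdot I}\big)\,h\big(|c_\beta|2^{\beta\cdot I}\big).
\]
Since $\alpha$ is (odd, even) and $\beta$ is (even, odd), $\det(\alpha,\beta)$ is odd and hence nonzero. The map $I\mapsto(\alpha\cdot I,\beta\cdot I)$ from $\Z^2$ to $\Z^2$ is therefore injective. As $\sum_{n\in\Z}h(c2^n)\lesssim1$ uniformly in $c>0$, we conclude that $|M_{\cR}(\Phi)|\lesssim1$.

Conversely, suppose that $(p,q)\in\Delta$ with $p$ and $q$ odd. For the rectangle $\cR=\{1\le|s|\le b,\ 1/N\le|t|\le N\}$,
\[
M_{\cR}(s^pt^q)=4i\int_1^b\int_{1/N}^N\sin(s^pt^q)\,\frac{dt}t\,\frac{ds}s\ \longrightarrow\ \frac{2\pi i}q\log b\qquad(N\to\infty).
\]
The limit is unbounded in $b$. This finishes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{dyadic}
In \cite{VW} the kernel is decomposed as in \cite{NRS}, and its truncations are the finite sums
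\[
K_{\cF}(s,t)=\sum_{(j,k)\in\cF}2^{-j-k}\phi_{j,k}(2^{-j}s,2^{-k}t),\qquad\cF\subset\Z^2 .
\]
The $\phi_{j,k}$ are uniformly smooth, are supported in $\{1/2\le|s|,|t|\le2\}$, and have mean zero in each variable. Every $K_{\cF}$ satisfies \eqref{size} and \eqref{cancel} with $A$ independent of $\cF$. These are the only properties we have used, so part (a) holds for $K_{\cF}$ with a constant independent of $\cF$.

The rectangles can then be dropped. Let $\cF'\subset\cF$ index the terms supported in $\cR$. The remaining terms that meet $\cR$ lie in $O(1)$ rows and columns of $\Z^2$. By \eqref{SW}, each such row or column contributes $O(1)$ to the multiplier, so $\|R^{\cR}_{P,K_{\cF}}\|\le\|R_{P,K_{\cF'}}\|+O(1)$. Hence $H_{P,K_{\cF}}$ is bounded uniformly in $P\in\cV_\Delta$ and $\cF$ if and only if $R_{P,K_{\cF}}$ is.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{individual} can be reversed: the supremum in it is $O(1+\|H^{\cR}_{P,K}\|)$. Indeed, \eqref{hilbert} and \eqref{key} give $\|\one_UL\|\le\|T\|+O(1)$. The operator $L$ commutes with translations and its kernel is supported in $[-1,1]$. So \eqref{local}, applied to unit intervals, gives
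\[
\mu(1)=\|L\|\lesssim\|\one_{[2,3)}L\|\lesssim1+\|T\| .
\]
By dilation the same bound holds for every $\mu(r)$, and \eqref{Hnorm} and \eqref{area} give the claim.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CRW} A. Carbery, F. Ricci and J. Wright, \emph{Maximal functions and Hilbert transforms associated to polynomials}, Rev. Mat. Iberoamericana \textbf{14} (1998), 117--144.

\bibitem{CWW} A. Carbery, S. Wainger and J. Wright, \emph{Double Hilbert transforms along polynomial surfaces in $\R^3$}, Duke Math. J. \textbf{101} (2000), 499--513.

\bibitem{CNSW} M. Christ, A. Nagel, E. M. Stein and S. Wainger, \emph{Singular and maximal Radon transforms: analysis and geometry}, Ann. of Math. (2) \textbf{150} (1999), 489--577.

\bibitem{Cow} M. Cowling, \emph{A remark on twisted convolution}, Suppl. Rend. Circ. Mat. Palermo (2) \textbf{1} (1981), 203--209.

\bibitem{Fef} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. \textbf{77} (1971), 191--195.

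\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{JKO} H. Jeon, J. Kim and J. Oh, \emph{Global double Hilbert transforms along polynomial surfaces on the Heisenberg group}, arXiv:2612.28441 (2026).

\bibitem{NRS} A. Nagel, F. Ricci and E. M. Stein, \emph{Singular integrals with flag kernels and analysis on quadratic CR manifolds}, J. Funct. Anal. \textbf{181} (2001), 29--118.

\bibitem{NW} A. Nagel and S. Wainger, \emph{$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators homogeneous with respect to a multiple parameter group}, Amer. J. Math. \textbf{99} (1977), 761--785.

\bibitem{RS1} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. \textbf{73} (1987), 179--194.

\bibitem{RS2} F. Ricci and E. M. Stein, \emph{Multiparameter singular integrals and maximal functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 637--670.

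\bibitem{SS} E. M. Stein and B. Street, \emph{Multi-parameter singular Radon transforms III: Real analytic surfaces}, Adv. Math. \textbf{229} (2012), 2210--2238.

\bibitem{SW1} E. M. Stein and S. Wainger, \emph{The estimation of an integral arising in multiplier transformations}, Studia Math. \textbf{35} (1970), 101--104.

\bibitem{SW2} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem{St} B. Street, \emph{Multi-parameter singular Radon transforms I: The $L^2$ theory}, J. Anal. Math. \textbf{116} (2012), 83--162.

\bibitem{VW} M. Vitturi and J. Wright, \emph{Multiparameter singular integrals on the Heisenberg group: uniform estimates}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5439--5465; arXiv:1808.10368.

\end{thebibliography}

\end{document}
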